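# Completeness and lifetimes of topological modes of variability under aperiodic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological modes of variability (TMVs) split a trajectory into passages along the directed cycles of a templex. Numerical work on a low-order ocean model has suggested that the list of TMVs is complete under periodic forcing, but never under aperiodic forcing. We show that a complete description exists for a broad class of stationary aperiodic forcings, and we determine it. Under recurrence and controllability hypotheses on a single autonomous system, obtained by freezing the wind, the trajectory fills an open set with the homotopy type of a union of stable sets of that system. The number of TMVs that are independent under deformation is the first Betti number of this union. For a damped, energy-conserving model driven by a smoothed Ornstein–Uhlenbeck wind, the limiting point cloud is always contractible. Finally, for weak forcing, we obtain the exact exponential record lengths at which modes emerge and holes close.

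> **A topological analysis of a climate record rests on a finite stretch of data. When the forcing never repeats, one would like to know which features belong to the system and which belong to the record. This article answers the question for a fluctuating wind that can imitate, given enough time, any history within its range. The features that last can be read off from the phase portrait at one constant wind strength. The other holes are eventually filled, and for weak fluctuations a least-action principle says when.**

## I. INTRODUCTION AND MOTIVATION

### A. Topological modes of the wind-driven circulation

A templex [1] consists of a cell complex fitted to a point cloud in phase space and a digraph that records how the flow passes between cells. Its directed cycles, classified by how they cross the joining loci of the complex, are the generatexes. Charó *et al.* [2] defined TMVs as the trajectory segments that follow these cycles. In a four-variable double-gyre model [3,4] they found two TMVs for a steady wind, four for a periodic wind, and six for a 400-year aperiodic record.

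They concluded that the aperiodic list remains partial, since another time window may add or remove modes. Sciamarella [5] has since recast the generatexes of a given templex as a semigroup invariant. Neither work determines what happens as the record grows.

### B. Forced systems and reachable sets

Several earlier ideas enter our treatment. For Markovian noise, the long-time support of a trajectory is described by invariant control sets [6–8]. Our condition on the forcing is a form of conditional full support [9], which Cherny [10] established for Brownian moving averages.

Benaïm and Lobry [11] used one of the frozen flows to contract the support of a planar switching model, away from an invariant axis. The related observation that an attractor has the shape of its basin belongs to shape theory [12]. Deformations of trajectories through trajectories were studied by Colonius, Kizil and San Martin [13] and by Colonius and Spadini [14]. The weak-noise analysis follows the strategy of Freidlin and Wentzell [15].

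Recent work recovers homology from one trajectory for reflected Brownian motion [16] and for autonomous flows [17]. Here the set to be recovered is produced by a colored scalar forcing, and the task is to identify its topology.

### C. Results

We prove three theorems, under hypotheses stated below.

1. The aperiodically forced record has a complete limit, whose homotopy type is determined by one frozen system and the recurrent sets of it that the wind can reach (Theorem 1).
2. All deformation-invariant ways of counting modes come from the fundamental group of this limit (Theorem 2).
3. At forcing amplitude $\varepsilon\to0$, a record of length $e^{h/\varepsilon^2}$ consists of the trajectory segments of action at most $h$ (Theorem 3).

Section II introduces the forcing and the long-record point cloud. Section III contains Theorems 1 and 2, and Sec. IV applies them to the wind-driven circulation. Section V treats the emergence and disappearance of modes. The longer proofs are in two appendices.

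## II. APERIODIC FORCING AND THE POINT CLOUD

### A. The model and the forcing

As in Ref. [2], we consider

$$\frac{d\Psi}{dt}+\Psi J\Psi+L\Psi=g(t)\,w,\qquad \Psi\in\mathbb R^n, \tag{1}$$

with a deterministic initial state. We assume throughout that advection conserves energy and the linear term damps it.

**(E)** In some inner product, $\langle xJx,x\rangle=0$ and $\langle Lx,x\rangle\ge\lambda|x|^2$, with $\lambda>0$.

It follows that

$$\frac{d|\Psi|}{dt}\le-\lambda|\Psi|+|g|\,|w|. \tag{2}$$

Solutions thus exist for all positive times. On bounded intervals they depend continuously on the initial state and on $g\in L^1$.

Fix a closed interval $I$, the range of the forcing. A *wind* is a locally integrable function with values in $I$, and a *path* is a solution segment of (1) under some wind. The *frozen flow* $\varphi^c_t$ is the flow for $g\equiv c$. We write $Y^r$ for the open $r$-neighborhood of a set $Y$.

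**(S)** The forcing $g$ is a stationary ergodic process with values in $I$, and $\mathbb E|g(0)|<\infty$. For every wind $u$ on $[0,\tau]$ and every $\delta>0$, the event $\|g-u\|_{L^1(0,\tau)}<\delta$ has almost surely positive conditional probability given the past up to time $0$.

The aperiodic forcing of Ref. [2] is a realization of

$$g=\gamma+\varepsilon\bar\zeta,\qquad \bar\zeta(t)=\frac1b\int_{t-b}^t\zeta(s)\,ds, \tag{3}$$

where $\zeta$ is the stationary Ornstein–Uhlenbeck process with covariance $e^{-a|t|}$. We have absorbed constant factors into $\varepsilon>0$. An overbar always denotes this running mean.

**Lemma 1.** *The forcing (3) satisfies (S) with $I=\mathbb R$. If it is clipped to a closed interval $I$, it satisfies (S) with that interval.*

*Proof.* Given the past, the law of $\zeta$ on $[0,\tau]$ has all continuous continuations in its support. Let $v\in C^1[0,\tau]$ satisfy $v(0)=\bar\zeta(0)$ and $bv'(0)=\zeta(0)-\zeta(-b)$. The recursion

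$$\zeta(t)=\zeta(t-b)+bv'(t)$$

defines a continuous continuation with $\bar\zeta=v$. Such $v$ are dense in $L^1(0,\tau)$, which gives the first claim. Clipping does not increase the distance to a function with values in $I$. ∎

### B. The well-sampled point cloud

Let $\Omega$ be the set of points each of whose neighborhoods is visited by $\Psi$ at a set of times of positive upper density. This closed set is the well-sampled point cloud of an infinite record.

**Proposition 1.** *Assume (S). Almost surely $\Omega$ is nonempty, and every path that starts in $\Omega$ stays in $\Omega$ and is a uniform limit of arbitrarily late segments of $\Psi$. Moreover:*

*(a) If $0\in I$, then $\Omega$ is contractible.*

*(b) If $I$ is bounded, then for every $c\in I$ the set $\Omega$ has the Čech cohomology of the frozen invariant set $\bigcap_{t\ge0}\varphi^c_t(\Omega)$.*

*Proof.* By (2) and the ergodic theorem, the time averages of $|\Psi|$ are bounded. Some closed ball is therefore visited with positive upper density, and by compactness it meets $\Omega$.

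Fix a ball $U$, a wind $u$ on $[0,\tau]$, and $\delta>0$. Let $e(t)$ be the indicator of the event $\|g(t+\cdot)-u\|_{L^1(0,\tau)}<\delta$. Let $q(t)>0$ be its conditional expectation given the past up to time $t$. The variables

$$Y(t)=\mathbf 1_U(\Psi(t))\,[e(t)-q(t)]$$

are bounded by one, centered, and uncorrelated at lags larger than $\tau$. Their average over $[0,T]$ has variance at most $2\tau/T$. It tends to zero almost surely, by the Borel–Cantelli lemma along $T=m^2$ and by boundedness in between.

Suppose that $U$ is visited with upper density $d>0$. The ergodic theorem for $q$ then gives, for each rational $p>0$,

$$\limsup_{T\to\infty}\frac1T\int_0^T\mathbf 1_U(\Psi)\,e\,dt\ \ge\ p\,\bigl[d-\mathbb P(q(0)<p)\bigr].$$

The right side is positive for small $p$. Apply this to a countable base of balls, a countable dense family of winds of integer duration, and rational $\delta$. By continuous dependence, each path from $\Omega$ is followed, to any accuracy, at a set of times of positive upper density. This proves the first assertions.

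For (a), the flow $\varphi^0_t$ maps $\Omega$ into itself and $|\varphi^0_t(x)|\le e^{-\lambda t}|x|$. Letting $t$ run from $0$ to $\infty$ contracts $\Omega$ to the origin.

For (b), $\Omega$ is compact by (2). The homeomorphism $\varphi^c_t:\Omega\to\varphi^c_t(\Omega)$, followed by inclusion in $\Omega$, is homotopic to the identity. Each inclusion $\varphi^c_t(\Omega)\subset\Omega$ is thus a homotopy equivalence. Continuity of Čech cohomology under decreasing intersections of compact sets gives the result. ∎

Periodic forcing is not subject to this restriction. A linear model under a sinusoidal wind typically traces an ellipse, although each frozen flow contracts to a point.

## III. THE COMPLETE TEMPLEX AND ITS TMVs

### A. Freezing the wind

Let $c$ be an interior point of $I$, and write $\varphi=\varphi^c$. We perturb the frozen system by winds $c+\bar\theta$ and call $\theta$ the *input*.

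**(H$_c$)** There are disjoint nonempty compact invariant sets $\Lambda_0,\dots,\Lambda_k$ of $\varphi$ with the following properties.

1. Every $\omega$-limit set lies in one of them.
2. Each $\Lambda_j$ is the $\omega$-limit set of one of its own points.
3. For some $\ell_1>b>0$ and every initial state in $\bigcup_j\Lambda_j$, the map from the input $\theta\in H^1_0(0,\ell_1-b)$ to the state at time $\ell_1$ has a surjective derivative at $\theta=0$.

The first two conditions hold for Morse–Smale and Axiom A flows, so the $\Lambda_j$ may be chaotic. The third holds for small $b$ if the linearized equation along each orbit in the $\Lambda_j$ is controllable. This follows from compactness and from $\bar\theta\to\theta$ as $b\to0$.

At a hyperbolic steady state with Jacobian $A_*$, the third condition is the Kalman rank condition for $(A_*,w)$, whatever $b$ is. Indeed, smoothing multiplies the linear response by the invertible matrix $b^{-1}\int_0^be^{-A_*s}ds$.

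We denote the stable set of $\Lambda_j$ by $W_j=\{x:\omega(x)\subset\Lambda_j\}$. The *action* of an input on an interval is

$$A(\theta)=\frac1{4a}\int\bigl(\dot\theta^2+a^2\theta^2\bigr)\,dt. \tag{4}$$

In this section any $a>0$ will do. On an interval of length at least $b$, the supremum of $|\theta|$ is at most a constant times $\sqrt{A(\theta)}$.

The *memory* $m$ is the input during the preceding $b$ time units. A pair $(x,m)$ is *$\rho$-quiet at $\Lambda_j$* if $\operatorname{dist}(x,\Lambda_j)\le\rho$ and $A(m)\le\rho^2$.

**Lemma 2.** *Assume (H$_c$). For every $\eta>0$ there is $\rho>0$ such that any $\rho$-quiet pair at $\Lambda_j$ can be driven to any other by an input of action at most $\eta$. If both memories vanish, the input can be chosen to depend continuously on the two states, near any given choice of them.*

The proof is in Appendix A. For small $\eta$ the wind stays in $I$. Hence each $\Lambda_j$ has an open neighborhood $N_j$ any two of whose points are joined by a path.

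### B. The cell complex

Let $R_j$ be the set of points reached by paths from $\Lambda_j$. It depends on the forcing only through the interval $I$.

**Theorem 1.** *Assume (S), and assume (H$_c$) for one value of $c$. Almost surely there are $j$ and $t_0$ such that $R=R_j$ has the following properties.*

*(a) The set $R$ is open, its closure is $\Omega$, and any two of its points are joined by a path. The solution stays in $R$ after time $t_0$ and approximates every path in $R$ uniformly. If $W_0$ is dense, then $R=R_0$ for every initial state.*

*(b) The set*

$$W=\bigcup_{\Lambda_i\subset R}W_i \tag{5}$$

*is open. The inclusions $R\subset\Omega\subset W$ induce isomorphisms of all homotopy and homology groups.*

*(c) Let $I$ be bounded and put $Z_T=\Psi([t_0,T])$. For every small $r$, then every small $r'<r$, and then all large $T$, the image of $H_*(Z_T^{r'})\to H_*(Z_T^r)$ is isomorphic to $H_*(W)$.*

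*Proof.* (a) By Proposition 1, $\Omega$ contains the $\omega$-limit set of each of its points, so it meets some $\Lambda_j$. The set $R=R_j$ is the union of the images of $N_j$ under all solution maps, and is therefore open. Proposition 1 gives $R\subset\Omega$, together with the approximation of paths.

The solution enters $N_j$ at some time $t_0$ and cannot leave $R$ afterwards. Hence $\Omega=\operatorname{cl}R$.

Now take any $x\in\Omega$, and let $\omega(x)\subset\Lambda_i$. Then $\Omega$ meets $\Lambda_i$, so the preceding argument also gives $\Omega=\operatorname{cl}R_i$. Thus $R$ meets $N_i$ and $R_i$ meets $N_j$. It follows that $\Lambda_i\subset R$, and that $x$ can be driven through $N_i$ and $N_j$ to any point of $R$.

If $W_0$ is dense, we may take $x\in R\cap W_0$. This gives $\Lambda_0\subset R$, and so $R=R_0$.

(b) We have just shown that $\Omega\subset W$. Since $R$ is open, $W$ is the set of points whose frozen orbit enters $R$. It is therefore the increasing union of the open sets $\varphi_t^{-1}(R)$, and every compact subset of $W$ is carried into $R$ by some $\varphi_t$.

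Let $Y$ be $R$ or $\Omega$. Both $Y$ and $W$ are forward invariant and path connected. The flow deforms any disk in $W$ with boundary in $Y$ into $Y$, keeping the boundary in $Y$. All relative homotopy groups of $(W,Y)$ therefore vanish, and the homology statement follows.

(c) Here $\Omega$ is compact. Choose $r$ with $\Omega^r\subset W$, and $t_1$ with $\varphi_{t_1}(\Omega)\subset R$. For small $r'\le r/2$ we have $\varphi_{t_1}(\Omega^{r'})\subset R$, and $\varphi_t(\Omega^{r'})\subset\Omega^{r/2}$ for $0\le t\le t_1$. For large $T$,

$$R\subset\Omega\subset Z_T^{r'}\subset\Omega^{r'},\qquad \Omega^{r/2}\subset Z_T^r\subset W.$$

The flow thus deforms $Z_T^{r'}$ into $R$ within $Z_T^r$. The image in question equals the image of $H_*(R)$. By (b), $H_*(R)$ injects into $H_*(Z_T^r)$ and is isomorphic to $H_*(W)$. ∎

Part (a) is the completeness statement. Fix any finite family of cells. Every transition or simple cycle that some wind produces in $R$, robustly under small perturbations of the path, appears after a finite time. No other realization that settles in $R$ can add to this list.

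Part (b) identifies the holes. The complete cloud has the topology of phase space with the stable sets of the unreachable $\Lambda_i$ removed. No information is needed about the frozen systems at other wind strengths, however complicated they are.

### C. The directed cycles

A complex of $n$-cells in $\mathbb R^n$ has at most two cells along any $(n-1)$-face. A tiling of the open set $R$ therefore has no joining locus, and the equivalence of Refs. [2,5] identifies all its cycles. Branches may still be visible at coarse resolution. We ask which distinctions between them survive when paths can be deformed.

A *mode invariant* assigns an element $\Phi(\sigma)$ of a group to each path $\sigma$ in $R$. We require that $\Phi(\sigma\sigma')=\Phi(\sigma)\Phi(\sigma')$, and that $\Phi$ be unchanged when a path is deformed through paths with the same ends. In a deformation, the duration varies continuously and the wind varies continuously in $L^1$.

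Closed paths $\Gamma_1,\dots,\Gamma_m$ are *independent modes* if each has its own counter. This means that there are additive real-valued invariants with $\Phi_i(\Gamma_l)=\delta_{il}$.

**Theorem 2.** *In the setting of Theorem 1, fix $p\in\Lambda_j$. The closed paths at $p$ generate $\pi_1(R,p)$, and the restriction of any mode invariant to them factors through a homomorphism of this group. The largest number of independent modes is the Betti number $\beta_1(W)$.*

*Proof.* We first cover $R$ by balls $U\subset R$ that carry continuous families of paths, $\sigma_z^+$ from $p$ to $z$ and $\sigma_z^-$ from $z$ to $p$, for $z\in U$.

Given $y\in R$, take a wind that drives $y$ into $N_j$. It does the same for nearby $z$, and Lemma 2 completes $\sigma_z^-$. Next take a wind that drives a point of $N_j$ to $y$. Its solution map is a local diffeomorphism, so each nearby $z$ comes from a point of $N_j$ that depends continuously on $z$. Lemma 2 completes $\sigma_z^+$.

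The value $\Phi(\sigma_z^+\sigma_z^-)$ is constant on $U$. For an arbitrary continuous curve $\sigma$ in $U$ from $z$ to $z'$, we may thus define

$$\tilde\Phi(\sigma)=\Phi(\sigma_z^+)^{-1}\Phi(\sigma_{z'}^+)=\Phi(\sigma_z^-)\,\Phi(\sigma_{z'}^-)^{-1}.$$

On the convex intersection of two balls, the same identity holds with $\sigma^+$ taken from one ball and $\sigma^-$ from the other. The definitions therefore agree. By subdividing curves and homotopies, we extend $\tilde\Phi$ to a multiplicative function of all curves in $R$ that depends only on their homotopy class with fixed ends.

For a curve $\sigma$ in $U$ from $z$ to $z'$, consider the loops

$$\sigma_z^+\cdot\sigma|_{[0,s]}\cdot\sigma^-_{\sigma(s)}. \tag{6}$$

If $\sigma$ is a path, they form a deformation through paths. Hence $\Phi(\sigma_z^-)=\Phi(\sigma)\Phi(\sigma_{z'}^-)$, that is, $\Phi(\sigma)=\tilde\Phi(\sigma)$. By multiplicativity, $\Phi=\tilde\Phi$ on all paths.

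For an arbitrary curve, (6) shows that $\sigma$ is homotopic to $\sigma_z^-(\sigma_{z'}^-)^{-1}$. A loop at $p$ is therefore homotopic to a product of closed paths, their inverses, and terms $\mu^{-1}\nu$, where $\mu$ and $\nu$ are paths from a common point $z$ to $p$. Each such term is homotopic to $(\sigma_z^+\mu)^{-1}(\sigma_z^+\nu)$. So closed paths generate $\pi_1(R,p)$.

Finally, a real-valued invariant of a closed path depends only on its class in $H_1(R;\mathbb R)\cong H_1(W;\mathbb R)$, and these classes span that space. Conversely, the integral of any closed 1-form on $W$ is an invariant. Closed paths are thus independent exactly when their homology classes are linearly independent. ∎

For bounded $I$, the number $\beta_1(W)$ is finite because $\Omega$ is compact. A basis of closed paths and the dual 1-forms then give one finite set of modes and counters, valid for all later times.

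## IV. THE WIND-DRIVEN OCEAN CIRCULATION

### A. Ornstein–Uhlenbeck winds

The forcing (3) is bounded on each finite window, but its range is the whole line. In particular, it contains long calms.

**Corollary 1.** *Let the forcing be (3), and put $Z_T=\Psi([0,T])$. The following hold almost surely.*

*(a) The cloud $\Omega$ is contractible. For every compact $Q\subset\Omega$ and $r>0$ there is $r'>0$ such that $Q^{r'}$ contracts to a point within $Z_T^r$ for all large $T$.*

*(b) Suppose that $w,Lw,\dots,L^{n-1}w$ span $\mathbb R^n$. Then the solution eventually stays in, and is dense in, the set $R$ reachable from rest. This set is homeomorphic to $\mathbb R^n$ and does not depend on $\gamma,\varepsilon,a,b$, the initial state or the realization. Every mode invariant is trivial on closed paths.*

*Proof.* Contractibility follows from Lemma 1 and Proposition 1. The set $Q'=\{0\}\cup\bigcup_{t\ge0}\varphi_t^0(Q)$ is a compact subset of $\Omega$, so it lies in $Z_T^{r/2}$ for large $T$. For small $r'$, the flow $\varphi^0$ contracts $Q^{r'}$ to the origin within distance $r/2$ of $Q'$. This proves (a).

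For (b), hypothesis (H$_0$) holds with $k=0$, $\Lambda_0=\{0\}$ and $W_0=\mathbb R^n$, so Theorems 1 and 2 apply. By (E), the flow $\varphi^0$ is complete in both time directions, and each nonzero orbit crosses the unit sphere once, transversally. The map $\varphi_t^0(y)\mapsto e^{-t}y$, for $|y|=1$, extends to a homeomorphism of $\mathbb R^n$. It takes $R$ to an open star-shaped set, and such a set is homeomorphic to $\mathbb R^n$. ∎

Under (b), the complete complex is a single open cell. Every loop seen in a finite record after time $t_0$ is eventually filled, at any fixed resolution.

### B. Bounded winds

**Corollary 2.** *Assume (S). Suppose that (H$_c$) holds for one $c$, with a hyperbolic attracting periodic orbit $\Lambda_0$ and a hyperbolic unstable steady state $\Lambda_1$ as the only sets. Then $R$ is homotopy equivalent to a circle if $\Lambda_1\not\subset R$, and is contractible otherwise. There is at most one independent mode.*

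*Proof.* The set $W_1$ has empty interior, so $W_0$ is dense and $R=R_0$. In (5), $W$ is either the basin of the periodic orbit or $\mathbb R^n$. For open subsets of $\mathbb R^n$, the isomorphisms of Theorem 1(b) give a homotopy equivalence, by Whitehead's theorem. ∎

Thus, if the wind range reaches one such simple oscillatory regime, chaos at stronger winds adds no independent modes.

### C. Checking the hypotheses

Consider the quasi-geostrophic equation on $(0,\pi)^2$,

$$\partial_t(\nabla^2\psi-F\psi)+\mathcal J(\psi,\nabla^2\psi)+\beta\psi_x=-\mu\nabla^2\psi+g(t)(q_1\sin y+q_2\sin2y),$$

with $F\ge0$, $\beta,\mu>0$ and $q_1q_2\neq0$. Project it orthogonally onto $\sin mx\,\sin ly$ for $m,l\in\{1,2\}$. Multiplication by $\psi$ shows that (E) holds for the energy $\int(|\nabla\psi|^2+F\psi^2)$.

Put $k_{ml}=m^2+l^2$, $e_{ml}=k_{ml}+F$ and $s=8\beta/(3\pi)$. The matrix $L$ consists of the two blocks

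$$L_l=\begin{pmatrix}\mu k_{1l}/e_{1l}& s/e_{1l}\\ -s/e_{2l}&\mu k_{2l}/e_{2l}\end{pmatrix},\qquad l=1,2.$$

In each block, $w$ has a nonzero first entry and a zero second entry, so each block is controllable.

Suppose friction is weak enough that both blocks have nonreal eigenvalues. A shared eigenvalue would force equal traces and equal determinants. The traces differ when $F>0$, and the determinants differ when $F=0$. The rank condition therefore holds, and all of Corollary 1 applies to this four-mode model.

Reference [2] uses the same basis multiplied by $e^{-\alpha x}$, and that truncation is known to have a global pullback attractor [4]. We have not checked (E) or the rank condition against its coefficients for $\alpha>0$. If they hold, Corollary 1 shows that the six aperiodic TMVs of Ref. [2] describe the 400-year record, and that none survives as an independent mode of the complete cloud.

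## V. EMERGENCE AND DISAPPEARANCE OF TMVs

We now determine how long a record must be to show a given feature. Let the forcing be (3). Assume (H$_\gamma$) with the window $b$ of the forcing, assume that $W_0$ is dense, and start with $\Psi(0)\in\Lambda_0$.

Fix $\ell\ge0$. A *segment* is an element of $C([0,\ell],\mathbb R^n)$, with the supremum norm. Let

$$Z_T=\{\Psi(t+\cdot):0\le t\le T\}.$$

Let $S_h$ be the set of all segments of solutions that start in $\Lambda_0$ at time $0$ under a wind $\gamma+\bar\theta$. Here $\theta\in H^1(\mathbb R)$ vanishes for $t\le0$ and has $A(\theta)\le h$. The choice $\ell=0$ describes the point cloud, while $\ell>0$ describes the flow on it.

**Theorem 3.** *Let $0\le h_-<h<h_+$, $r>0$ and $T=e^{h/\varepsilon^2}$. Then*

$$\lim_{\varepsilon\to0}\mathbb P\bigl(S_{h_-}\subset Z_T^r\ \text{ and }\ Z_T\subset S_{h_+}^r\bigr)=1. \tag{7}$$

The proof is in Appendix B. The level $h$ is arbitrary, so the record may leave the basin of $\Lambda_0$ and pass by saddles of the unforced flow. To leading order, amplitude and record length enter only through $\varepsilon^2\log T$.

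A TMV can be specified by an open set $O$ of segments, for instance those that traverse prescribed cells in order. Let $T(O)$ be the first $T$ at which $Z_T$ meets $O$, and put

$$h(O)=\inf\{h:S_h\cap O\neq\emptyset\}.$$

A hole is specified by a cycle $z$ in $\Lambda_0$ of dimension at least one. With $\ell=0$, let $T_r(z)$ be the first $T$ at which $z$ is a boundary in $Z_T^r$, and put

$$h_r(z)=\inf\{h:z\text{ is a boundary in }S_h^r\}.$$

**Corollary 3.** *The following limits hold in probability as $\varepsilon\to0$.*

*(a) If $0<h(O)<\infty$ and $h(O^r)\to h(O)$ as $r\to0$, then $\varepsilon^2\log T(O)\to h(O)$.*

*(b) Let $\Lambda_0$ be asymptotically stable, and let $z$ not be a boundary in $W_0$. For all small $r$ outside a countable set,*

$$\varepsilon^2\log T_r(z)\to h_r(z)\in(0,\infty).$$

*Proof.* (a) If $h>h(O)$, then $O$ contains a ball around a point of some $S_{h_-}$, and the first inclusion in (7) shows that $Z_T$ meets $O$. If $h<h(O)$, choose $r$ and $h_+$ with $h<h_+<h(O^r)$. The second inclusion shows that $Z_T$ misses $O$.

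(b) For $r'<r<r''$, Theorem 3 gives $S_{h_-}^{r'}\subset Z_T^r\subset S_{h_+}^{r''}$ with probability tending to one. The limit follows wherever the monotone function $r\mapsto h_r(z)$ is continuous, provided it is positive and finite.

For positivity, take a compact neighborhood $N\subset W_0$ of $\Lambda_0$, and $\tau$ with $\varphi^\gamma_\tau(N)\subset\operatorname{int}N$. This inclusion persists under uniformly small inputs. For small $h$, the set $S_h$ thus lies in a compact subset of $W_0$. Hence $h_r(z)>0$ for small $r$.

For finiteness, $z$ is a boundary in the compact contractible set $\{0\}\cup\bigcup_{t\ge0}\varphi_t^0(\Lambda_0)$. The recursion in Lemma 1, with zero past, produces smooth inputs whose winds approximate a calm of any given duration in $L^1$. The increasing open sets $S_h^r$ therefore cover this compact set, and one of them contains it. ∎

In particular, modes with different values of $h(O)$ first appear in a deterministic order, with probability tending to one.

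## CONCLUDING REMARKS

Under the hypotheses above, aperiodic forcing admits a complete topological description. The record converges to an open reachable set, one frozen system gives the topology of that set, and its first Betti number counts the independent modes. Other features of a finite templex depend on the resolution or on the length of the record, and Theorem 3 describes the latter dependence for weak forcing.

The results have limits. Condition (S) excludes quasiperiodic and other deterministically constrained forcings. Hypothesis (H$_c$) has been verified here only at $c=0$, for the truncation of Sec. IV C, and at oscillatory wind strengths it would need numerical work. Theorem 3 is asymptotic and gives no lifetime in years at the amplitude used in Ref. [2]. Computing the actions $h(O)$ for that model is a natural next step.

## APPENDIX A: PROOF OF LEMMA 2

*Local connection.* Let $y\in\Lambda_j$. Suppose that $x$ is within $\rho_1$ of $y$, that $x'$ is within $\rho_1$ of $\varphi_{\ell_1}(y)$, and that the memories $m,m'$ have action at most $\rho_1^2$.

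Let $\theta^0$ equal $m$ on $[-b,0]$, equal the translate of $m'$ on $[\ell_1-b,\ell_1]$, and be linear in between. Its $H^1$ norm is $O(\rho_1)$. Adding $\theta\in H_0^1(0,\ell_1-b)$ changes neither memory.

By the third condition of (H$_c$) and the implicit function theorem, there is such a $\theta$, of norm $O(\rho_1)$, for which $\theta^0+\theta$ drives $x$ to $x'$. It depends continuously on the data for fixed $y$. The constants are uniform in $y$ by compactness. Fix $\rho_1$ so that the action is at most $\eta/2$.

*Global connection.* Put $\rho=\rho_1/2$. Given $\rho$-quiet pairs $(x,m)$ and $(x',m')$, choose $y,y'\in\Lambda_j$ within $\rho$ of $x,x'$. Take $z\in\Lambda_j$ with $\omega(z)=\Lambda_j$. There are times $t_1<t_2$ at which the orbit of $z$ is within $\rho$ of $\varphi_{\ell_1}(y)$ and of $\varphi_{-\ell_1}(y')$, respectively.

Connect $(x,m)$ locally to $(\varphi_{t_1}z,0)$. Follow the frozen flow to $(\varphi_{t_2}z,0)$, and connect locally to $(x',m')$. The total action is at most $\eta$. The same $y,y',t_1,t_2$ serve for nearby states, which gives continuity. ∎

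## APPENDIX B: PROOF OF THEOREM 3

### 1. Gaussian estimates

The Cameron–Martin space of $\zeta$ is $H^1(\mathbb R)$, with squared norm $2A$. We use three standard facts [18,19].

**(G1)** There is $C_0$ such that, for every bounded interval $\mathcal I$ and every $x>0$,
$$\mathbb P\bigl(\sup\nolimits_{\mathcal I}|\zeta|>x\bigr)\le C_0(|\mathcal I|+1)e^{-x^2/4}.$$

**(G2)** Let $\xi$ be the Ornstein–Uhlenbeck process started at zero, and let $\theta\in H^1(\mathbb R)$ vanish for $t\le0$. In the supremum norm on a bounded interval $[0,\tau]$, the Cameron–Martin formula gives
$$\mathbb P(\|\varepsilon\xi-\theta\|\le\delta)\ge e^{-A(\theta)/\varepsilon^2}\,\mathbb P(\|\varepsilon\xi\|\le\delta).$$

**(G3)** Suppose that $\mathbb P(\sup_{\mathcal I}|\varepsilon\zeta|\le\delta)\ge1/2$. By Borell's isoperimetric inequality, outside an event of probability at most $e^{-h'/\varepsilon^2}$ we can write
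$$\varepsilon\zeta=\theta_1+\theta_2\ \text{ on }\mathcal I,\qquad \theta_1\in H^1(\mathbb R),\quad A(\theta_1)\le h',\quad \sup\nolimits_{\mathcal I}|\theta_2|\le\delta.$$

Fix $C$ with $C^2>4h$, and let $G_t$ be the event $\sup_{[-b,t]}|\varepsilon\zeta|\le C$. By (G1), $\mathbb P(G_{T+\ell})\to1$. By (2), there is a closed ball $B$ that contains all solutions from $\Lambda_0$ whose inputs are bounded by $C+1$.

### 2. Cheap segments are observed

**Lemma 3.** *Let $\sigma\in S_{h_0}$ be a segment of any fixed length, and let $r,\eta>0$. There is $\tau$ with the following property, for all small $\varepsilon$ and all $t\ge0$. On $G_t$, given $\zeta$ up to time $t$, the probability that $\Psi$ follows $\sigma$ to within $r$ somewhere in $[t,t+\tau]$ is at least $e^{-(h_0+\eta)/\varepsilon^2}$.*

*Proof.* Start from any $y\in B$ with zero memory, and follow the frozen flow until it is close to some $\Lambda_i$. Use Lemma 2 to move to a nearby point of the dense set $W_0$, and follow the frozen flow until it is close to $\Lambda_0$. Use Lemma 2 again to reach the starting point of the solution that defines $\sigma$, with zero memory. Then apply the input of that solution. The total action can be made at most $h_0+\eta/2$.

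By continuity and compactness, finitely many such inputs suffice, with a common time $\tau_2$ and tolerance $\delta\in(0,1)$. That is, for each $y\in B$ one of them, say $\theta$, is such that every input within $2\delta$ of $\theta$ on $[-b,\tau_2]$ produces $\sigma$ to within $r$ before time $\tau_2$.

Write $\varepsilon\zeta(t+s)=\varepsilon\zeta(t)e^{-as}+\varepsilon\xi(s)$, with $\xi$ independent of the past. Choose $\tau_1>b$ with $Ce^{-a(\tau_1-b)}\le\delta/2$. With conditional probability tending to one, $|\varepsilon\xi|\le\delta/2$ on $[0,\tau_1]$. In that case $\Psi(t+\tau_1)\in B$, and the memory at that time is bounded by $\delta$.

Restart the decomposition at time $t+\tau_1$ and apply (G2) to the corresponding $\theta$. For small $\varepsilon$, the probability of success is at least $\frac14e^{-(h_0+\eta/2)/\varepsilon^2}$. Take $\tau=\tau_1+\tau_2$. ∎

By successive conditioning, the probability that $G_{T+\ell}$ holds and that $m$ consecutive trials within $[0,T]$ all fail is at most

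$$\bigl(1-e^{-(h_0+\eta)/\varepsilon^2}\bigr)^m. \tag{B1}$$

The set $S_{h_-}$ is relatively compact, by (2) and the Arzelà–Ascoli theorem. Choose a finite $r/2$-net in it. For each member, apply (B1) with accuracy $r/2$, $h_0=h_-$, $\eta<h-h_-$ and $m=\lfloor T/\tau\rfloor$. The bound tends to zero, which proves the first inclusion in (7).

### 3. Removing a small persistent input

The next lemma is deterministic. Its constants do not depend on the length of the time interval.

**Lemma 4.** *Let $h'<h_+$ and $r>0$. There are $\rho,\ell_0,\delta>0$ with the following property. Let $x$ be a solution that stays in $B$ on $[s,t+\ell]$, with $t\ge s+\ell_0$, and that stays within $\rho$ of $\Lambda_0$ on $[s,s+\ell_0]$. Suppose its input on $[s-b,t+\ell]$ is $\theta_1+\theta_2$, with $\theta_1\in H^1(\mathbb R)$, $A(\theta_1)\le h'$ and $|\theta_2|\le\delta$. Then $x(t+\cdot)\in S_{h_+}^r$.*

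*Proof.* Put $\eta=(h_+-h')/(k+1)$, and choose $\rho$ so that Lemma 2 applies to $2\rho$-quiet pairs. Call a time $q\in[s,t]$ *$j$-quiet* if $x(q)$ and the memory $\theta_1|_{[q-b,q]}$ form a $\rho$-quiet pair at $\Lambda_j$. Such times form a closed set.

Take $\ell_0=m_0b$, with an integer $m_0>h'/\rho^2$. One of the $m_0$ consecutive windows in $[s,s+\ell_0]$ carries action at most $\rho^2$. Hence a $0$-quiet time exists.

*Quiet times have bounded gaps.* By compactness there is $\tau_1$ such that every frozen orbit from $B$ comes within $\rho/2$ of $\bigcup_j\Lambda_j$ by time $\tau_1$. Sufficiently small inputs displace these orbits by less than $\rho/2$ during that time.

Among $m$ consecutive intervals of length $b+\tau_1$, one carries action at most $h'/m$. For large $m$ and small $\delta$, the input is uniformly small on this interval, and so the interval contains a quiet time after its first $b$ time units. With $\tau=m(b+\tau_1)$, every interval $(q,q+\tau]\subset[s,t]$ therefore contains a quiet time.

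Decrease $\delta$ further, using Gronwall's inequality, so that deleting $\theta_2$ displaces a solution from $B$ by less than $\min(\rho,r)$ over a time $\tau+\ell$.

*Erasing returns.* Let $q_0^+$ be the last $0$-quiet time. Given $q_i^+$, stop if $t-q_i^+\le\tau$. Otherwise pick a quiet time $q_{i+1}\in(q_i^+,q_i^++\tau]$, and let $q_{i+1}^+$ be the last time that is quiet at the same set $\Lambda_j$. No set is used twice, so the procedure stops at an index $i_*\le k$.

*Rebuilding the solution.* Start in $\Lambda_0$ with zero memory. Use Lemma 2 to reach the pair at time $q_0^+$, and apply $\theta_1$ alone on $[q_0^+,q_1]$. The resulting pair has the correct memory and is $2\rho$-quiet. Lemma 2 then connects it to the pair at time $q_1^+$.

Continue in this way, and apply $\theta_1$ for all times after $q_{i_*}^+$. The new solution contains a segment within $r$ of $x(t+\cdot)$. It uses $\theta_1$ on nonoverlapping intervals, together with at most $k+1$ connections. Its action is thus at most $h'+(k+1)\eta=h_+$. ∎

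### 4. Expensive segments are not observed

Choose $h'\in(h,h_+)$, and take $\rho,\ell_0,\delta$ from Lemma 4. Put $\kappa=\delta^2/8$ and $\Theta=e^{\kappa/\varepsilon^2}$. Besides $G_{T+\ell}$, each of the following three events has probability tending to one.

1. On $[0,\ell_0+\ell]$, the solution is within $\min(\rho,r)$ of the frozen orbit of $\Psi(0)$. This follows from continuous dependence.

2. Every interval $[i\Theta,(i+1)\Theta]\subset[0,T]$ contains a stretch of length $\ell_0$ on which $\Psi$ is within $\rho$ of $\Lambda_0$. To see this, apply (B1) to a frozen segment in $\Lambda_0$, with $h_0=0$ and $\eta=\kappa/2$. On $G_{T+\ell}$, the total failure probability is at most
$$(T+1)\bigl(1-e^{-\kappa/(2\varepsilon^2)}\bigr)^{\lfloor\Theta/\tau\rfloor}\longrightarrow0.$$

3. On every interval $\mathcal I_i=[i\Theta-b,(i+2)\Theta+\ell]$ with $0\le i\le T/\Theta$, the input has the decomposition in (G3). The hypothesis of (G3) follows from (G1), because $\kappa<\delta^2/4$. The total failure probability is at most $(T+1)e^{-h'/\varepsilon^2}\to0$.

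Suppose that all these events occur, and let $t\le T$. If $t\le\ell_0$, the segment at time $t$ lies in $S_0^r$ by the first event. If $\ell_0<t<2\Theta$, apply Lemma 4 with $s=0$ and the decomposition on $\mathcal I_0$. Otherwise put $i=\lfloor t/\Theta\rfloor-1$, and apply Lemma 4 with the stretch in $[i\Theta,(i+1)\Theta]$ and the decomposition on $\mathcal I_i$.

In every case the segment lies in $S_{h_+}^r$. This proves the second inclusion in (7). ∎

## DATA AVAILABILITY

No data were generated, and no numerical experiments were performed.
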